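\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\sm}{\setminus}

\title{Openly disjoint cycles in Eulerian and regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mader conjectured, and Steiner recently proved, that a regular digraph of large degree has a vertex lying on many openly disjoint cycles. We settle the corresponding problem for Eulerian digraphs. Minimum degree three forces a vertex on three openly disjoint cycles, but no minimum degree forces a vertex on four. For $r$-regular digraphs, we show that the number of cycles that can be guaranteed lies between $3r/10$ and $(\frac{3-\sqrt2}{2}+o(1))r$, where $\frac{3-\sqrt2}{2}<0.793$. This improves both of the previous constants, $1/6$ and $5/6$, although it does not determine the correct one.
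\end{abstract}

\maketitle

\section{Introduction}

Cycles through a vertex $v$ of a digraph $D$ are \emph{openly disjoint} if any two of them have only $v$ in common. Let $c(v)$ be the largest number of openly disjoint cycles through $v$, and let $c(D):=\max_v c(v)$. If $c(D)$ is large then $D$ has a short cycle, so this parameter is closely tied to the Caccetta--H\"aggkvist conjecture. One might hope that large degrees force $c(D)$ to be large, but Thomassen showed otherwise.

\begin{theorem}[Thomassen~\cite{Th}]\label{thm:Th}
For every $\delta\in\mathbb N$ there is a digraph $D$ with all in- and outdegrees at least $\delta$ and $c(D)\le 2$.
\end{theorem}

These examples are far from regular. In 2005 Seymour asked whether every $r$-regular digraph satisfies $c(D)=r$; see~\cite{Ma}. This would have implied the conjecture of Behzad, Chartrand and Wall~\cite{BCW} on the girth of regular digraphs. Write $c_r$ for the minimum of $c(D)$ over all $r$-regular digraphs $D$. Mader~\cite{Ma} proved that $c_3=3$, but that $c_r<r$ for all $r\ge8$. He conjectured that nevertheless $c_r\to\infty$. Steiner~\cite{St} confirmed this in 2026 by showing that $\lceil 3r/22\rceil\le c_r\le 7\lceil r/8\rceil$. The best bounds to date are due to Chen, Wu and Chen~\cite{CWC}, who proved that
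\begin{equation}\label{eq:old}
\lceil r/6\rceil\le c_r\le 5\lceil r/6\rceil,
\end{equation}
and also answered Seymour's question negatively for $r=6,7$.

\subsection{Eulerian digraphs}
A regular digraph has two features that Thomassen's examples lack: every vertex has equal in- and outdegree, and different vertices have the same degree. It is natural to ask whether the first feature alone is enough for Mader's conjecture.

\begin{question}\label{q:euler}
How large must $c(D)$ be if $D$ is an Eulerian digraph of large minimum degree? In particular, does it tend to infinity with the minimum degree?
\end{question}

To our knowledge this question has not been answered before. Our first result answers it exactly.

\begin{theorem}\label{thm:euler}
Let $\delta\ge3$. Every Eulerian digraph $D$ of minimum degree at least $\delta$ satisfies $c(D)\ge3$. Furthermore, there is an Eulerian oriented graph $D$ of minimum degree at least $\delta$ with $c(D)=3$.
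\end{theorem}

The lower bound extends Mader's result that $c_3=3$; we prove it for all strongly connected digraphs with in- and outdegrees at least three. The furthermore part follows from Proposition~\ref{prop:euler}.

\subsection{Regular digraphs}
The degrees in the examples for Theorem~\ref{thm:euler} vary widely. The next theorem shows that this is unavoidable.

\begin{theorem}\label{thm:lower}
If $D$ is an Eulerian digraph with minimum degree $\delta\geq 1$ and maximum degree $\Delta$, then
\[
c(D)\ge\frac{3\delta^2}{10\Delta}.
\]
If $D$ is also an oriented graph, then $c(D)\ge 3\delta^2/(8\Delta)$.
\end{theorem}

Together with a new construction, this improves both sides of~\eqref{eq:old}.

\begin{theorem}\label{thm:regular}
We have $c_r\ge\lceil 3r/10\rceil$ for every $r\in\mathbb N$, and $c_r\le\big(\frac{3-\sqrt2}{2}+o(1)\big)r$ as $r\to\infty$.
\end{theorem}

Section~\ref{sec:overview} outlines the arguments, and Section~\ref{sec:examples} contains the two constructions. We record some standard tools in Section~\ref{sec:tools} and prove our two main lemmas in Section~\ref{sec:lemmas}. The theorems are deduced in Section~\ref{sec:proofs}. In Section~\ref{sec:further} we describe what remains open.

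\subsection*{Notation}
Digraphs are finite and have no loops or parallel arcs. Cycles are directed, and a cycle of length two is a \emph{digon}. An \emph{oriented graph} is a digraph without digons. A digraph is \emph{Eulerian} if it is connected and each vertex has equal in- and outdegree; this common value is the \emph{degree} of the vertex. Eulerian digraphs are strongly connected. A digraph is \emph{$r$-regular} if all in- and outdegrees equal $r$.

We write $V$ for the vertex set of the digraph $D$ under discussion. For $U\subseteq V$, let $\partial^+U$ be the set of vertices outside $U$ with an in-neighbor in $U$, and let $\partial^-U$ be the set of vertices outside $U$ with an out-neighbor in $U$. To \emph{join $A$ to $B$} is to add all arcs from $A$ to $B$. The \emph{reverse} of a digraph is obtained by reversing every arc.

A set $S\subseteq V\sm\{v\}$ \emph{blocks} $v$ if it meets every cycle through $v$. By Menger's theorem, $c(v)$ is the smallest size of a set that blocks $v$.

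\section{Overview of the proofs}\label{sec:overview}

Both constructions start from a digraph $P$ in which $c(P)$ is small but the degrees are not the ones we need. The missing out-arcs are sent to a small set $S$, which is then the only exit from $P$. The missing in-arcs can now come from anywhere, since every cycle that uses them passes through $S$. Hence $c(v)$ grows by at most $|S|$ for each $v\in V(P)$.

In the Eulerian case $S$ is a single vertex. The difficulty is that the vertices of large indegree in Thomassen's examples must be given equally large outdegree without creating new disjoint cycles. We do this with acyclic gadgets whose sizes come from the stationary distribution of a random walk. In the regular case $S$ can receive only $r|S|$ arcs, so $P$ has to be dense. Here we use powers of paths, which supply many arcs and no cycles.

For the lower bound in Theorem~\ref{thm:euler} we uncross separators of size at most two, following the method of fragments used by Mader and others in the study of connectivity.

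The proof of Theorem~\ref{thm:lower} has three steps. Suppose that $c(D)$ is too small.
\begin{itemize}
\item {\bf Step 1, a gap.} A set with few outgoing arcs has either fewer than $\delta/2$ vertices or more than $6\delta/5$.
\item {\bf Step 2, an indivisible set.} There is a large set $K$ with few outgoing arcs such that every small cut of $D$ leaves fewer than $\delta/2$ vertices of $K$ on one of its sides.
\item {\bf Step 3, counting.} A blocking set for $v\in K$ gives a sequence of small cuts. These show that most in-neighbors or most out-neighbors of $v$ lie outside $K$. So $K$ has many outgoing arcs after all.
\end{itemize}
Steiner~\cite{St} also obtains his bound by finding a highly connected part of the digraph. Our set $K$ plays the role of a leaf in the tree of tangles of Robertson and Seymour~\cite{RS}, but we construct it directly.

\section{The constructions}\label{sec:examples}

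\subsection{The example for Theorem~\ref{thm:euler}}
The last stage of the next proof uses the familiar device of placing a digraph after its own reverse in order to raise its indegrees.

\begin{proposition}\label{prop:euler}
For every $\delta\ge2$ there is an Eulerian oriented graph $D$ with minimum degree at least $\delta$ and $c(D)\le3$.
\end{proposition}

\begin{proof}
Take a digraph from Theorem~\ref{thm:Th}, delete arcs until every outdegree is exactly $\delta$, and pass to a strong component with no outgoing arcs. We obtain a strongly connected digraph $F$ with all outdegrees equal to $\delta$ and $c(F)\le2$. The stationary distribution of the simple random walk on $F$ is positive and rational. After scaling it, we have integers $w(v)\ge\delta$ such that
\begin{equation}\label{eq:stat}
\sum_{u:\,uv\in E(F)}w(u)=\delta w(v)\qquad\text{for all }v\in V(F).
\end{equation}

We define an oriented graph $P$. Begin with the vertices of $F$, none of its arcs, and a new vertex~$z$. For each $v\in V(F)$ add pairwise disjoint sets of new vertices
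\[
L(v,j)\text{ of size }j\quad(w(v)\le j\le\delta w(v)),\qquad
M(v,j)\text{ of size }\delta\quad(w(v)<j\le\delta w(v)).
\]
These sets form the \emph{gadget} of $v$, and the vertices of $L(v,\delta w(v))$ are called \emph{top} vertices. Add arcs as follows:
\begin{itemize}
\item join $v$ to $L(v,\delta w(v))$;
\item for $w(v)<j\le\delta w(v)$, join $L(v,j)$ to $M(v,j)$, and join $M(v,j)$ to $L(v,j-1)\cup\{z\}$;
\item join $L(v,w(v))$ to the $\delta$ out-neighbors of $v$ in $F$.
\end{itemize}

By~\eqref{eq:stat}, each $v\in V(F)$ has in- and outdegree $\delta w(v)$ in $P$. Each vertex of $M(v,j)$ has in- and outdegree $j>\delta$. Each vertex of $L(v,j)$ has outdegree $\delta$; its indegree is $1$ if it is a top vertex and $\delta$ otherwise. Let $N\ge\delta$ be the number of top vertices. Since $z$ has outdegree $0$, it has indegree $(\delta-1)N$.

Observe that $c(P-z)\le2$. Indeed, the gadget of $v$ is acyclic and can only be entered from $v$, so $\{v\}$ blocks each of its vertices. Also, the vertices of $F$ on a cycle of $P-z$ form a cycle of $F$. So a set that blocks $v$ in $F$ also blocks $v$ in $P-z$.

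Let $P_1,P_2$ be copies of $P$ and let $Q_1,Q_2$ be copies of its reverse. Identify the copies of $z$ in $P_1$ and $Q_2$ to a vertex $z_1$, and those in $P_2$ and $Q_1$ to a vertex $z_2$. For $i=1,2$, add a $(\delta-1)$-regular bipartite graph between the top vertices of $Q_i$ and the top vertices of $P_i$, directed towards $P_i$. Call the resulting oriented graph $D$. It is connected, and every vertex has equal in- and outdegree, both at least $\delta$.

Every arc leaving $P_i-z_i$ ends at $z_i$. Hence each vertex of $P_i-z_i$ is blocked in $D$ by $z_i$ and at most two further vertices. Every arc entering $Q_i-z_{3-i}$ starts at $z_{3-i}$, so the same bound holds for the vertices of $Q_i-z_{3-i}$. Finally, a cycle through $z_i$ must pass through $Q_{3-i}$, then $P_{3-i}$, and then $z_{3-i}$. Thus $\{z_{3-i}\}$ blocks $z_i$, and $c(D)\le3$.
\end{proof}

\subsection{The example for Theorem~\ref{thm:regular}}

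\begin{proposition}\label{prop:regular}
Let $m\ge2$, $s$ and $u$ be integers with $su=2m(m-1)$, $u\ge m$ and $m\le s\le m+u$. Set $r:=s+u+2m-1$. Then $c_r\le r-m+1$.
\end{proposition}

\begin{proof}
Set $t:=m+u$, so that $s\le t$ and $r=s+t+m-1$. For $i=1,2$, let $C_i$ be a complete digraph on $m$ vertices. Let $T_i$ be the $(s-1)$th power of a directed path $x^i_1\dots x^i_t$; that is, $x^i_ax^i_b$ is an arc precisely when $0<b-a<s$. Form $P$ from the disjoint union of these four digraphs as follows. For $i=1,2$,
\begin{itemize}
\item join $C_i$ to $T_i$;
\item join $T_i$ to $T_{3-i}$;
\item join $\{x^i_m,\dots,x^i_t\}$ to $C_{3-i}$.
\end{itemize}

A vertex of $C_i$ has indegree $(m-1)+(t-m+1)=t$, so it is blocked by its $t$ in-neighbors. In $P-T_{3-i}$, a vertex of $T_i$ can only reach later vertices of $T_i$ and vertices of $C_{3-i}$. So it is blocked by the $t$ vertices of $T_{3-i}$. Therefore $c(P)\le t$.

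Next we compute degrees. A vertex of $C_i$ has outdegree $m-1+t=r-s$. The vertex $x^i_a$ has outdegree $t+\min\{s-1,t-a\}$ if $a<m$, and $m$ more than this if $a\ge m$. When $a<m$ we have $\min\{s-1,t-a\}\ge m-1$. Hence all outdegrees lie between $r-s$ and $r$.

The indegree of a vertex of $C_i$ falls short of $r$ by $s+m-1\le2s$. The indegree of $x^i_a$ is $m+t+\min\{s-1,a-1\}$, which falls short of $r$ by $\max\{s-a,0\}$. So the total shortfall of the indegrees, and hence also of the outdegrees, is
\[
2m(s+m-1)+s(s-1)=s(2m+u+s-1)=sr.
\]

For $j\in\mathbb Z_3$, take a copy $P^j$ of $P$ and a set $S^j$ of $s$ new vertices. List $S^j$ cyclically. Consider the vertices of $P^j$ in turn, and send arcs from each to the next few vertices in the list until its outdegree is $r$. No shortfall exceeds $s$, so this creates no parallel arcs. Every vertex of $S^j$ receives exactly $r$ arcs.

In the same way, raise the indegrees in $P^j$ to $r$ using a cyclic list of the $2s$ vertices in $S^{j+1}\cup S^{j+2}$ that begins with those of $S^{j+1}$. No shortfall exceeds $2s$. Each vertex of $S^{j+1}$ sends $\lceil r/2\rceil$ arcs to $P^j$, and each vertex of $S^{j+2}$ sends $\lfloor r/2\rfloor$. So the resulting digraph $D$ is $r$-regular.

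All arcs leaving $P^j$ end in $S^j$. Thus each vertex of $P^j$ is blocked by $S^j$ and at most $t$ further vertices. The out-neighbors of a vertex of $S^j$ lie in $P^{j+1}\cup P^{j+2}$, so it is blocked by $S^{j+1}\cup S^{j+2}$. It follows that $c(D)\le\max\{s+t,2s\}=s+t=r-m+1$.
\end{proof}

\section{Splits and cuts}\label{sec:tools}

A \emph{split at $v$} is a partition $(X,S,Y)$ of $V\sm\{v\}$, with empty parts allowed, such that there is no arc from $Y\cup\{v\}$ to $X\cup\{v\}$. Its \emph{order} is $|S|$. Note that $\partial^+Y\subseteq S$ and $\partial^-X\subseteq S$. If the order is less than both the in- and the outdegree of $v$, then $X$ and $Y$ are non-empty.

Every vertex $v$ has a split of order $c(v)$. To see this, let $S$ be a smallest set that blocks $v$, let $Y$ consist of the vertices other than $v$ that can be reached from $v$ in $D-S$, and let $X$ consist of the remaining vertices of $V\sm\{v\}$.

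Now suppose that $D$ is Eulerian, and write $d(U)$ for the number of arcs leaving $U\subseteq V$. The same number of arcs enter $U$. So $d(U)=d(V\sm U)$, and $2d$ is the cut function of the underlying undirected multigraph. In particular, for all $A,B\subseteq V$ we have the standard inequalities
\begin{align}
d(A\cap B)+d(A\cup B)&\le d(A)+d(B),\label{eq:sub}\\
d(A\sm B)+d(B\sm A)&\le d(A)+d(B).\label{eq:pos}
\end{align}

\section{Auxiliary lemmas for Theorems~\ref{thm:euler} and~\ref{thm:lower}}\label{sec:lemmas}

\subsection{The crossing lemma}
The first lemma describes how a split meets a minimal set with small boundary.

\begin{lemma}\label{lem:cross}
Let $D$ be a digraph with all outdegrees at least $3$. Suppose that $C\subseteq V$ satisfies $|\partial^+C|\le2$, while $|\partial^+U|\ge3$ for every non-empty $U\subsetneq C$. Let $(X,S,Y)$ be a split of order at most $2$ at some $v\in C$, and set $W:=X\sm(C\cup\partial^+C)$. Then
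\begin{enumerate}
\item[(i)] $|\partial^+(C\cup Y)|\le1$;
\item[(ii)] $|\partial^-W|\le1$;
\item[(iii)] if $W=\emptyset$, then $|X|<|C|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R:=\partial^+C$, and let
\[
M:=(S\cap C)\cup(R\sm X)\qquad\text{and}\qquad M':=(S\sm C)\cup(R\cap X).
\]
Then $|M|+|M'|=|S|+|R|\le4$. All out-neighbors of vertices in $(Y\cap C)\cup\{v\}$ lie in $(Y\cap C)\cup M$. If $Y\cap C$ is empty, then $|M|\ge3$ by the outdegree of $v$. Otherwise $Y\cap C$ is a non-empty proper subset of $C$, and again $|M|\ge3$. Hence $|M'|\le1$.

A vertex of $\partial^+(C\cup Y)$ lies in $R\sm Y$ or in $S\sm C$, and so in $M'$. No arc goes from $C\cup Y$ to $W$, so $\partial^-W\subseteq V\sm(C\cup Y\cup W)=M'$. This proves (i) and (ii).

Finally, $|S\cap C|\ge3-|R\sm X|\ge1+|R\cap X|$. If $W=\emptyset$, then
\[
|X|=|X\cap C|+|X\cap R|<|X\cap C|+|S\cap C|\le|C|.\qedhere
\]
\end{proof}

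\subsection{The indivisible set lemma}
The second lemma carries out Step~2 from Section~\ref{sec:overview}.

\begin{lemma}\label{lem:leaf}
Let $D$ be an Eulerian digraph, let $\theta\ge0$ and let $0<a\le|V|$. Call $U\subseteq V$ \emph{light} if $d(U)\le\theta$. Suppose that every light set has fewer than $a$ or more than $2a$ vertices. Then there is a light set $K$ with $|K|>2a$ such that every light set $A$ satisfies
\[
|K\cap A|<a\qquad\text{or}\qquad|K\sm A|<a.
\]
\end{lemma}

\begin{proof}
Call a set \emph{large} if it is light and has more than $2a$ vertices. So every light set with at least $a$ vertices is large. Call $Z\subseteq V$ \emph{firm} if $V\sm Z$ is not the disjoint union of two sets $P,Q$ with $d(P),d(Q)<d(Z)$. Since $d(V)=0$, the set $V$ is large and firm. Let $Z$ be a smallest large firm set.

\begin{claim}\label{clm:one}
$Z$ does not contain two disjoint large sets.
\end{claim}

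\begin{proof}
Suppose that it does. Among all ordered pairs $(L,L')$ of disjoint large subsets of $Z$, choose one with $d(L)$ as small as possible. Since $|L|<|Z|$, the set $L$ is not firm. So $V\sm L$ is the disjoint union of sets $P,Q$ with $d(P),d(Q)<d(L)$.

The sets $P\sm Z$ and $Q\sm Z$ partition $V\sm Z$. As $Z$ is firm, we may assume that $d(P\sm Z)\ge d(Z)$. Set $Q':=Q\cap Z$ and $L'':=Z\sm P=L\cup Q'$. Applying~\eqref{eq:pos} to $P$ and $Z$ gives
\[
d(L'')\le d(P)<d(L).
\]
The complement of $Q\cup Z$ is $P\sm Z$, so applying~\eqref{eq:sub} to $Q$ and $Z$ gives $d(Q')\le d(Q)<d(L)$. In particular $L''$ is large and $Q'$ is light. If $Q'$ were large, the pair $(Q',L)$ would contradict our choice. Thus $|Q'|<a$.

By~\eqref{eq:pos}, either $d(L''\sm L')\le d(L'')$ or $d(L'\sm L'')\le d(L')$. In the first case $L''\sm L'$ is light and contains $L$, so the pair $(L''\sm L',L')$ contradicts our choice. In the second case $L'\sm L''=L'\sm Q'$ is light and has more than $a$ vertices, so it is large. Then the pair $(L'',L'\sm L'')$ contradicts our choice.
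\end{proof}

Let $K$ be a smallest large subset of $Z$, and let $A$ be light. The conclusion is unchanged if we replace $A$ by its complement. So, as $Z$ is firm, we may assume that $d(A\sm Z)\ge d(Z)$. By~\eqref{eq:pos}, the set $B:=Z\sm A$ is light. If $|B|<a$, then $|K\sm A|<a$ and we are done.

Otherwise $B$ is large, so $|B|\ge|K|$ and hence $|K\sm B|\le|B\sm K|$. By~\eqref{eq:pos}, one of $K\sm B$ and $B\sm K$ is light. Each of them is disjoint from a large subset of $Z$, so by Claim~\ref{clm:one} the light one has fewer than $a$ vertices. In both cases $|K\cap A|=|K\sm B|<a$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:euler}, \ref{thm:lower} and~\ref{thm:regular}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:euler}}
By Proposition~\ref{prop:euler}, it is enough to show that a strongly connected digraph $D$ with all in- and outdegrees at least $3$ has $c(D)\ge3$. Suppose instead that every vertex has a split of order at most $2$. Both $X$ and $Y$ are non-empty in any such split.

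Call a non-empty set $U$ an \emph{out-piece} if $|\partial^+U|\le1$ and $U\cup\partial^+U\ne V$. Define \emph{in-pieces} in the same way using $\partial^-$.

\smallskip
\textbf{Case 1: there are no pieces.}
Let $C$ be a smallest non-empty set with $|\partial^+C|\le2$ or $|\partial^-C|\le2$. After reversing $D$ if necessary, we have $|\partial^+C|\le2$. Apply Lemma~\ref{lem:cross} to a split $(X,S,Y)$ of order at most $2$ at some $v\in C$. The choice of $C$ gives $|X|\ge|C|$, so $W\ne\emptyset$ by (iii). Since $v\notin W\cup\partial^-W$, part (ii) shows that $W$ is an in-piece, a contradiction.

\smallskip
\textbf{Case 2: there is a piece.}
Let $K$ be a smallest piece of either kind. After reversing $D$ if necessary, it is an out-piece, and $\partial^+K=\{z\}$ for some $z$ by strong connectivity. We make three observations.
\begin{enumerate}
\item[(a)] Every non-empty $U\subsetneq K$ has $|\partial^+U|\ge2$. In particular, $D[K]$ is strongly connected.
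\item[(b)] Every non-empty $U\subseteq K$ with $\partial^-U\subseteq K$ has $|\partial^-U|\ge2$.
\item[(c)] Every $v\in K$ has a split $(X,S,Y)$ of order at most $2$ with $Y\subseteq K$ (\emph{type 1}) or with $X\cup S\subseteq K$ (\emph{type 2}).
\end{enumerate}
A set violating (a) would be a smaller out-piece. A set violating (b) would be a smaller in-piece; it cannot equal $K$, because some arc enters $K$.

For (c), start with any split $(X,S,Y)$ of order at most $2$ at $v$. If $S\not\subseteq K$, replace $S$ by $(S\cap K)\cup\{z\}$ and $Y$ by $Y\cap K$. If $S\subseteq K$ and $z\in X$, keep $S$ and replace $Y$ by $Y\cap K$. In both cases, putting all remaining vertices other than $v$ into $X$ gives a split of type~1. Suppose finally that $S\subseteq K$ and $z\in Y$. A path starting at $z$ cannot leave $K$ once it has entered it. So every vertex outside $K$ can be reached from $z$ by a path avoiding $K$, and therefore lies in $Y$. Thus the split has type~2.

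Let $\mathcal F$ be the family of non-empty sets $U\subseteq K$ such that either $|\partial^+U|\le2$, or else $\partial^-U\subseteq K$ and $|\partial^-U|\le2$. For a split at a vertex of $K$, the family $\mathcal F$ contains $Y$ if the split has type~1, and contains $X$ if it has type~2. So a smallest member $C$ of $\mathcal F$ is a proper subset of $K$.

Suppose first that $|\partial^+C|\le2$. By (a), some $v\in C$ has an in-neighbor $y\in K\sm C$. Apply Lemma~\ref{lem:cross} to a split at $v$ given by (c).
\begin{itemize}
\item If the split has type~1, then $C\cup Y=K$ by (i) and (a). So $y\in Y$, contrary to the definition of a split.
\item If it has type~2, then $W\cup\partial^-W\subseteq X\cup S\subseteq K$, so $W=\emptyset$ by (ii) and (b). Now (iii) gives $|X|<|C|$, contrary to the choice of $C$.
\end{itemize}

Hence $\partial^-C\subseteq K$ and $|\partial^-C|\le2$. Every non-empty $U\subsetneq C$ has $\partial^-U\subseteq K$, and so $|\partial^-U|\ge3$. We may therefore apply Lemma~\ref{lem:cross} in the reverse of $D$, where $X$ and $Y$ exchange roles, to a split given by (c) at any $v\in C$. Now $W=Y\sm(C\cup\partial^-C)$.
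\begin{itemize}
\item If the split has type~2, then $\partial^-(C\cup X)\subseteq K$ and $|\partial^-(C\cup X)|\le1$, contrary to (b).
\item If it has type~1, then $W\subsetneq K$ and $|\partial^+W|\le1$, so $W=\emptyset$ by (a). Now $|Y|<|C|$, contrary to the choice of $C$.\qed
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:lower}}
Set $\beta:=3/2$ if $D$ is an oriented graph and $\beta:=6/5$ otherwise. Let $k:=c(D)$, and suppose for a contradiction that
\begin{equation}\label{eq:assume}
k\Delta<\beta\delta^2/4.
\end{equation}
Call $U\subseteq V$ \emph{light} if $d(U)\le k\Delta$.

\smallskip
\textbf{The gap.}
Consider a set $U$ of $u$ vertices. If $D$ is oriented, then $U$ spans at most $u^2/2$ arcs. Otherwise $k<3\delta/10$ by~\eqref{eq:assume}. Digons through a vertex are openly disjoint, so each vertex lies on at most $k$ digons and $U$ spans at most $u^2/2+3\delta u/20$ arcs. In both cases
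\[
d(U)\ge\frac u2\Big(\big(\beta+\tfrac12\big)\delta-u\Big).
\]
The right-hand side is concave in $u$, and it equals $\beta\delta^2/4$ at $u=\delta/2$ and at $u=\beta\delta$. By~\eqref{eq:assume}, every light set has fewer than $\delta/2$ or more than $\beta\delta$ vertices.

\smallskip
\textbf{The indivisible set.}
Apply Lemma~\ref{lem:leaf} with $\theta=k\Delta$ and $a=\delta/2$. We obtain a light set $K$, necessarily with $|K|>\beta\delta$, such that
\begin{equation}\label{eq:K}
|K\cap A|<\delta/2\quad\text{or}\quad|K\sm A|<\delta/2\qquad\text{for every light set }A.
\end{equation}

\begin{claim}\label{clm:side}
Every $v\in K$ has fewer than $\delta/2$ in-neighbors in $K$ or fewer than $\delta/2$ out-neighbors in $K$.
\end{claim}

\begin{proof}
Let $(X,S,Y)$ be a split at $v$ of order at most $k$. For any $S'\subseteq S$, an arc entering $X\cup S'$ either ends in $S'$ or starts in $S\sm S'$. There are at most $k\Delta$ such arcs, so $X\cup S'$ is light. Every arc entering $X\cup S\cup\{v\}$ ends in $S$, so this set is light as well. Hence there is a sequence of light sets
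\[
X=U_0\subseteq U_1\subseteq\dots\subseteq U_\ell=X\cup S\cup\{v\},
\]
each obtained from the previous one by adding a single vertex.

If $|K\sm X|<\delta/2$ then we are done, since $v$ has no out-neighbor in $X$. So by~\eqref{eq:K} we may assume that $|K\cap U_0|<\delta/2$. We cannot have both $|K\cap U_i|<\delta/2$ and $|K\sm U_{i+1}|<\delta/2$, as this would give $|K|\le2\cdot\frac{\delta-1}{2}+1=\delta$. So~\eqref{eq:K} and induction show that $|K\cap U_\ell|<\delta/2$. All in-neighbors of $v$ lie in $U_\ell$, and the claim follows.
\end{proof}

\textbf{Counting.}
One of the two alternatives in Claim~\ref{clm:side} holds for at least half of the vertices of $K$. So either each of these vertices receives more than $\delta/2$ arcs from outside $K$, or each of them sends more than $\delta/2$ arcs out of $K$. Either way,
\[
d(K)>\frac{|K|}{2}\cdot\frac\delta2>\frac{\beta\delta^2}{4}>k\Delta,
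\]
which contradicts the fact that $K$ is light.\qed

\subsection{Proof of Theorem~\ref{thm:regular}}
Each component of an $r$-regular digraph is Eulerian, so the lower bound follows from Theorem~\ref{thm:lower} with $\delta=\Delta=r$.

For the upper bound, note first that $c_{r-1}\le c_r$. Indeed, by Hall's theorem every $r$-regular digraph has a spanning $1$-regular subdigraph, whose arcs we may delete.

Fix coprime $p,q\in\mathbb N$ with $1<p/q<2$. For large $m$ with $m\equiv0\pmod q$ and $m\equiv1\pmod p$, the integers
\[
s:=\frac{pm}{q}\qquad\text{and}\qquad u:=\frac{2q(m-1)}{p}
\]
satisfy the hypotheses of Proposition~\ref{prop:regular}. The corresponding degrees are $r=\lambda m+O(1)$, where $\lambda:=2+p/q+2q/p$, and they form an infinite arithmetic progression. For these degrees $c_r\le(1-1/\lambda)r+O(1)$. By monotonicity the same estimate holds for all $r$, with the implied constant depending on $p$ and $q$. As $p/q\to\sqrt2$ we have
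\[
1-\frac1\lambda\ \longrightarrow\ 1-\frac{1}{2+2\sqrt2}=\frac{3-\sqrt2}{2},
\]
which completes the proof.\qed

\section{Further discussion}\label{sec:further}

Theorem~\ref{thm:euler} closes the problem for Eulerian digraphs, but we have not determined the asymptotic value of $c_r/r$. Raising the lower bound substantially will need more than the gap used above, since our estimate for $d(U)$ gives no gap at all once $c(D)>(6-4\sqrt2)r\approx0.343r$. We also have no proof that the construction in Proposition~\ref{prop:regular} is close to optimal. Seymour's original question remains open for $r=4$ and $r=5$.

Theorems~\ref{thm:euler} and~\ref{thm:lower} show that, for Eulerian digraphs, the answer depends on how far apart the degrees are. It would be interesting to locate the transition.

\begin{question}
How quickly must $\Delta$ grow as a function of $\delta$ for there to be Eulerian digraphs $D$ with minimum degree $\delta$, maximum degree $\Delta$ and bounded $c(D)$?
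\end{question}

By Theorem~\ref{thm:lower}, the growth must be at least quadratic.

\end{document}
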